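\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\lf}{{\leftarrow}}

\begin{document}
\title[Geodesic triangulations near the middle dimension]{Spaces of Geodesic Triangulations with Homology Near the Middle Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 0$, we construct a planar polygon with $O(\sqrt n)$ sides and a triangulation with at most $n+\sqrt{2n}+3$ interior vertices, whose space of geodesic triangulations retracts onto an $n$-sphere. The number of interior vertices is asymptotically optimal, since non-trivial homology in degree $n$ requires more than $n$ of them. The previous examples, due to Luo, have $4n+3$ interior vertices and a linear number of sides.
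\end{abstract}

\maketitle

\section{Introduction}

This paper asks how small a triangulated polygon can be if its space of geodesic triangulations has non-trivial topology in a given degree $n$. Luo \cite{luo} showed that every degree occurs, using $4n+3$ interior vertices and a number of sides linear in $n$. We show that the least number of interior vertices needed for homology in degree $n$ is $n+O(\sqrt n)$. Our examples achieve this with only $O(\sqrt n)$ sides.

Let $T=(V,E,F)$ be a simplicial triangulation of the disk, with interior vertices $V_I$ and boundary vertices $V_B$. Let $\phi:V_B\to\R^2$ place the boundary cycle of $T$ counterclockwise on the boundary of a simple polygon $\Omega$. The \textit{sides} of $\Omega$ are the images of the boundary edges. A boundary vertex is \textit{reflex} if the inner angle there exceeds $\pi$.

A \textit{geodesic triangulation} of $\Omega$ of type $T$ is a homeomorphism $\tau:T\to\Omega$ that is affine on each face and extends $\phi$. We record $\tau$ by the positions of the interior vertices, so the space $X(\Omega,T)$ of all geodesic triangulations is a subset of $\R^{2|V_I|}$. We call $T$ a triangulation of $\Omega$ if this space is not empty.

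For $n\geq0$, let $k(n)$ be the integer $k\geq3$ with
$$\binom{k-2}{2}\leq n<\binom{k-1}{2}.$$
Then $k(n)\leq\sqrt{2n}+3$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq 0$ and $k=k(n)$. There is a polygon $\Omega$ with $3k$ sides and $k$ reflex vertices, and a triangulation $T$ of $\Omega$ with $n+k$ interior vertices, all of degree six, such that $X(\Omega,T)$ retracts onto an embedded $n$-sphere.
\end{theorem}

In particular, $\widetilde H_n(X(\Omega,T))$ contains $\mathbb Z$, and so does $\pi_n(X(\Omega,T))$ if $n>0$. The dimension of the sphere is asymptotically half the dimension of $X(\Omega,T)$. This ratio cannot be improved.

\begin{theorem}\label{sharp}
Consider all triangulated polygons $(\Omega,T)$ with $\widetilde H_n(X(\Omega,T))\neq0$.
\begin{enumerate}
\item The least number $m(n)$ of interior vertices among them satisfies
$$n+1\leq m(n)\leq n+\sqrt{2n}+3.$$
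\item Among those whose interior vertices all have degree at least six, the least number of sides lies between $3\sqrt{n+1}$ and $3\sqrt{2n}+9$.
\end{enumerate}
\end{theorem}

We measure size against homology because homotopy groups impose no growth at all, as the first part of the next corollary shows.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item There is a single triangulated polygon, with $11$ interior vertices, such that $\pi_j(X(\Omega,T))\neq0$ for all $j\geq1$.
\item For every $n\geq1$, there is a triangulated polygon with $O(\sqrt n)$ sides and $n+O(\sqrt n)$ interior vertices such that $H_j(X(\Omega,T))\neq0$ for all $j\leq n$.
\end{enumerate}
\end{corollary}

The study of $X(\Omega,T)$ began with the case of a triangle, where Cairns \cite{cairns} proved that it is connected and Ho \cite{ho} that it is simply connected. The convex case is completely understood; see \cite{cerf,luo} for later proofs of contractibility.

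\begin{theorem}[Bloch, Connelly, and Henderson \cite{bch}]
For a triangulation $T$ of a convex polygon $\Omega$, the space $X(\Omega,T)$ is homeomorphic to $\R^{2|V_I|}$.
\end{theorem}

Bing and Starbird \cite{bs} proved connectedness for star-shaped polygons when no interior edge joins two boundary vertices. They also found a polygon for which $X(\Omega,T)$ is disconnected. Non-convex quadrilaterals have contractible spaces \cite{luonote}. The work closest to ours is the following answer to a question from \cite{chhs}.

\begin{theorem}[Luo \cite{luo}]
For each $n>0$, some triangulated polygon satisfies $\pi_n(X(\Omega,T))\neq0$.
\end{theorem}

Luo stacks $n+1$ copies of a block derived from the example of Bing and Starbird. Each block has three interior vertices, and consecutive blocks share one more. He detects a sphere by mapping $X(\Omega,T)$ to a punctured Euclidean space, which also gives $m(n)\leq4n+3$. We detect our sphere in the same manner, and our smallest example is essentially his block. The new feature is that there are no separate blocks: every interior vertex links a pair of reflex vertices, so $k$ reflex vertices can produce a sphere of dimension about $k^2/2$.

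\noindent\textbf{Organization of this paper. } Section 2 contains three elementary lemmas. Section 3 proves the lower bounds in Theorem \ref{sharp}. Section 4 proves Theorem \ref{main}, which supplies the upper bounds, and deduces Corollary \ref{cor}. Section 5 states what we have not been able to prove.

\section{Orientations of triangles and of graphs}

\subsection{Positively oriented triangles}
We use two standard facts. The first goes back at least to \cite{bch}.

\begin{lemma}\label{orient}
A map $V\to\R^2$ extending $\phi$ defines a geodesic triangulation if and only if it sends every face of $T$ to a non-degenerate, positively oriented triangle.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Suppose it holds, and let $\tau$ be the extension that is affine on each face. Counting degrees, a generic point of the plane has one preimage if it lies in $\Omega$, and none otherwise. On the interior of the disk, $\tau$ is a local homeomorphism away from the vertices and a branched covering near them, so it is open. Hence $\tau$ maps the interior of the disk injectively into the interior of $\Omega$. It maps the boundary bijectively onto $\partial\Omega$ and has dense image, so it is a homeomorphism onto $\Omega$.
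\end{proof}

The second is the discrete maximum principle underlying Tutte's embedding theorem \cite{tutte,floater}.

\begin{lemma}\label{max}
Let $\tau\in X(\Omega,T)$, let $f$ be a non-constant affine function on $\R^2$, and let $v$ be an interior or reflex vertex. Then $f(\tau(u))<f(\tau(v))$ for some neighbor $u$ of $v$.
\end{lemma}

\begin{proof}
The edges at $\tau(v)$ divide a small disk into sectors. Each has angle less than $\pi$, including the exterior sector if $v$ is reflex. So the edges do not all lie in a closed half-plane bounded by a line through $\tau(v)$.
\end{proof}

\subsection{A sphere associated with a graph}
Let $G$ be a connected simple graph with vertices $1,\dots,k$ and with $n+k$ edges, where $n\geq0$. Direct its edges. Put $\varepsilon_{le}=1$ if $l$ is the head of $e$, $\varepsilon_{le}=-1$ if $l$ is the tail of $e$, and $\varepsilon_{le}=0$ otherwise. Define
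$$D:\R^{E(G)}\to\R^k,\qquad (D\theta)_l=\sum_e\varepsilon_{le}\theta_e.$$
The image of $D$ consists of the vectors with sum zero, so the cycle space $Z=\ker D$ has dimension $n+1$. Let $S^n$ be the unit sphere of $Z$, and let $\mathrm{pr}$ be the orthogonal projection onto $Z$. Consider the open cone
$$U(G)=\{\theta\in\R^{E(G)} : \text{for every vertex $l$ there is an edge $e$ with } \varepsilon_{le}\theta_e<0\}.$$

\begin{lemma}\label{graph}
The projection $\mathrm{pr}$ does not vanish on $U(G)$. The map
$$r:U(G)\to S^n,\qquad r(\theta)=\mathrm{pr}(\theta)/|\mathrm{pr}(\theta)|,$$
has a continuous section $s$. Given $R>0$, we can choose $s$ so that for every $\zeta\in S^n$ and every vertex $l$, some edge $e$ satisfies $\varepsilon_{le}\,s(\zeta)_e\leq-R$.
\end{lemma}

\begin{proof}
If $\mathrm{pr}(\theta)=0$, then $\theta=D^{\mathsf T}h$ for some $h\in\R^k$. At a vertex $l$ where $h$ is largest, $\varepsilon_{le}\theta_e\geq0$ for all $e$. Thus $\theta\notin U(G)$.

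For $\zeta\in S^n$, put $\mu_l=\frac12\sum_{e\ni l}\zeta_e^2$, so that $\sum_l\mu_l=1$. Let $b(\zeta)\in Z^\perp$ be the unique vector with $(Db(\zeta))_l=\mu_l-1/k$ for all $l$. It depends continuously on $\zeta$. Choose $\delta>0$ with $\delta|b(\zeta)|<k^{-2}$ on $S^n$, and set $\theta=\zeta+\delta b(\zeta)$. We check the condition defining $U(G)$ at a vertex $l$.

If $\mu_l<1/k$, then $(D\theta)_l<0$, so some $\varepsilon_{le}\theta_e$ is negative. If $\mu_l\geq1/k$, consider the numbers $\varepsilon_{le}\zeta_e$ for the fewer than $k$ edges at $l$. Their sum is $0$ and the sum of their squares is at least $2/k$. So the negative ones sum to at most $-1/\sqrt{2k}$, and one of them is at most $-k^{-2}$. The corresponding $\varepsilon_{le}\theta_e$ is negative.

Hence $\theta\in U(G)$, and $\mathrm{pr}(\theta)=\zeta$. By compactness of $S^n$, a sufficiently large constant multiple of the map $\zeta\mapsto\theta$ is the required section.
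\end{proof}

\section{Geodesic triangulations with few vertices}

The lower bounds come from moving all vertices in one fixed direction, a device used in \cite{bch,cerf}.

\begin{proposition}\label{upper}
If $|V_I|=m\geq1$, then $X(\Omega,T)$ is homotopy equivalent to an open subset of $\R^m$. In particular, $H_j(X(\Omega,T))=0$ for $j\geq m$.
\end{proposition}

\begin{proof}
Write a configuration as $(x,y)\in\R^m\times\R^m$, listing the two coordinates of the interior vertices separately. By Lemma \ref{orient}, $X(\Omega,T)$ is the open set where all signed areas of faces are positive. For fixed $x$, each signed area is an affine function of $y$. So the projection $(x,y)\mapsto x$ maps $X(\Omega,T)$ onto an open set $W\subset\R^m$, with convex fibers.

This projection has constant local sections, and a partition of unity combines them into a global section. Linear interpolation in the fibers deforms $X(\Omega,T)$ onto the image of that section. Finally, $W$ is an $m$-manifold with no compact component, so $H_j(W)=0$ for $j\geq m$ \cite[Proposition 3.29]{hatcher}.
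\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{sharp}]
If $V_I$ is empty, then $X(\Omega,T)$ is a point. So $\widetilde H_n(X(\Omega,T))\neq0$ implies $|V_I|\geq n+1$ by Proposition \ref{upper}.

Suppose also that all interior degrees are at least six, and let $N$ be the number of sides. Make every face an equilateral triangle of side $1$. The result is a Euclidean cone metric on the disk with all cone angles at least $2\pi$. The perimeter $L$ and area $A$ of such a disk satisfy $L^2\geq4\pi A$ \cite{izm}. Since $|F|=2|V_I|+N-2\geq 2|V_I|$, we get
$$N^2\geq\sqrt3\,\pi\,|F|\geq2\sqrt3\,\pi\,(n+1)>9(n+1).\qedhere$$
\end{proof}

\section{Spaces of geodesic triangulations containing large spheres}

Throughout this section, fix $n\geq0$ and put
$$k=k(n),\qquad q=\binom{k-1}{2}-1-n,\qquad a=2^{-k}.$$
Then $0\leq q\leq k-3$.

\subsection{The triangulation and the polygon}
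The vertices of $T$ are the lattice points
$$V=\{(i,j): 0\leq i,j\leq k,\ 1\leq i+j\leq k+1\}\setminus\{(1,0),\dots,(q,0)\}.$$
The faces are all triangles of the two forms
$$\big((i,j),\,(i+1,j),\,(i,j+1)\big),\qquad \big((i,j-1),\,(i,j),\,(i-1,j)\big)$$
whose vertices lie in $V$. Both are listed counterclockwise; see Figure \ref{fig}. Write $c_l=(l,k+1-l)$ for $1\leq l\leq k$. The boundary cycle is
$$(0,1),(1,1),\dots,(q,1),\ (q+1,0),\dots,(k,0),\ c_k,\dots,c_1,\ (0,k),\dots,(0,2),$$
and it has $3k$ vertices. The interior vertices are
$$V_I=\{(i,j):i,j\geq1,\ i+j\leq k\}\setminus\{(1,1),\dots,(q,1)\}.$$
They have degree six, and there are $\binom k2-q=n+k$ of them.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\clip (0,1)--(1,1)--(2,0)--(5,0)--(5,1)--(1,5)--(0,5)--cycle;
\draw[gray] (0,0) grid (5,5);
\foreach \m in {1,...,6} \draw[gray] (\m,0)--(0,\m);
\end{scope}
\draw[thick] (0,1)--(1,1)--(2,0)--(5,0)--(5,1)--(1,5)--(0,5)--cycle;
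\foreach \x/\y in {2/1,3/1,4/1,1/2,2/2,3/2,1/3,2/3,1/4} \fill (\x,\y) circle (2.5pt);
\foreach \x/\y in {1/5,2/4,3/3,4/2,5/1}
  {\draw[fill=white] (\x,\y) circle (2.5pt); \node[above right] at (\x,\y) {$c_{\x}$};}
\node[left] at (0,1) {$(0,1)$};
\node[left] at (0,5) {$(0,k)$};
\node[below] at (2,0) {$(q+1,0)$};
\node[below] at (5,0) {$(k,0)$};
\end{tikzpicture}
\caption{The triangulation $T$ for $n=4$, where $k=5$ and $q=1$.}\label{fig}
\end{figure}

The polygon depends on a parameter $\lambda>2^k$, to be fixed later. Define $\phi$ by
\begin{align*}
\phi(i,0)&=(\lambda^i,0), & \phi(i,1)&=(\lambda^i,\lambda-\lambda^{i-q})\quad(1\leq i\leq q),\\
\phi(0,j)&=(0,\lambda^j), & \phi(c_l)&=(a\lambda^l,a\lambda^{k+1-l}).
\end{align*}
The vertices $(0,1),(1,1),\dots,(q,1),(q+1,0)$ are placed in order on the line
\begin{equation}\label{bottom}
x/\lambda^{q+1}+y/\lambda=1.
\end{equation}
The path $(0,k),c_1,\dots,c_k,(k,0)$ is placed strictly above this line, because $a\lambda>1$ and $q\leq k-3$. It forms the graph of a function with successive slopes
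$$-(2^k-1)\lambda^{k-1}<-\lambda^{k-2}<-\lambda^{k-4}<\dots<-\lambda^{2-k}<-\lambda^{1-k}/(2^k-1).$$
So $\phi$ defines a simple polygon $\Omega$, namely the part of the closed first quadrant between the line \eqref{bottom} and this convex graph. Its reflex vertices are exactly $c_1,\dots,c_k$.

We need some terminology. The \textit{level} of $v=(i,j)$ is $|v|=i+j$; adjacent vertices differ in level by at most one. A \textit{cell} is an interior or reflex vertex. For a cell $v=(i,j)$, put
$$v^\dn=(i,j-1),\qquad v^\lf=(i-1,j).$$
The faces of the second form are exactly the triangles $(v^\dn,v,v^\lf)$ with $v$ a cell.

\textit{Column} $i$ consists of the cells with first coordinate $i$, and it ends at $c_i$. Its \textit{foot} is the boundary vertex just before its first cell: $(i,0)$ if $i>q$, and $(i,1)$ if $i\leq q$. \textit{Row} $j$ consists of the cells with second coordinate $j$, and it ends at $c_{k+1-j}$. Its foot is $(0,j)$ if $j\geq2$, and $(q,1)$ if $j=1$.

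Let $G$ be the graph on $\{1,\dots,k\}$ with one edge for each interior vertex $(i,j)$, directed from $i$ to $k+1-j$. This edge joins the end of the column of $(i,j)$ to the end of its row. Thus $G$ is the complete graph with the $q$ edges $\{1,k\},\dots,\{q,k\}$ removed. It is connected and has $n+k$ edges, so Lemma \ref{graph} applies. We identify $E(G)$ with $V_I$.

For $\theta\in\R^{V_I}$, put $t_v=1/(1+e^{-\theta_v})\in(0,1)$. We call $t_v$ the \textit{share} of the head of the edge $v$, and $1-t_v$ the share of its tail. The share of an endpoint $l$ is therefore $1/(1+e^{-\varepsilon_{lv}\theta_v})$. Set $\xi=\lambda^i$ at the foot of column $i$ and $\eta=\lambda^j$ at the foot of row $j$, and define recursively
\begin{equation}\label{rec}
\xi_v=(1-t_v)\,\xi_{v^\dn},\qquad \eta_v=t_v\,\eta_{v^\lf}\qquad(v\in V_I).
\end{equation}
For every cell $v=(i,j)$ we have $0<\xi_{v^\dn}\leq\lambda^i$ and $0<\eta_{v^\lf}\leq\lambda^j$. For a reflex vertex $v=(i,j)=c_l$,
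\begin{equation}\label{PQ}
\xi_{v^\dn}=\lambda^iP_l,\qquad \eta_{v^\lf}=\lambda^jQ_l,
\end{equation}
where $P_l$ and $Q_l$ are the products of the shares of $l$ over its outgoing and its incoming edges, respectively. Each product has at most $k-1$ factors.

\subsection{The main idea of the construction}
Suppose that $\lambda$ is very large and each vertex $(i,j)$ has coordinates of orders $\lambda^i$ and $\lambda^j$. On the scale of a cell $v$, the vertex $v^\dn$ lies almost on the $x$-axis and $v^\lf$ almost on the $y$-axis. The face $(v^\dn,v,v^\lf)$ is then positively oriented roughly when
$$x_v/x_{v^\dn}+y_v/y_{v^\lf}>1.$$
So at best an interior vertex shrinks the $x$-coordinate along its column by a factor $1-t_v$, and the $y$-coordinate along its row by a factor $t_v$. This is the recursion \eqref{rec}, a limit of the corner cutting in de Casteljau's algorithm.

The factor $a$ pulls each reflex vertex towards the origin, so $c_l$ needs a small share on at least one edge of $G$. An edge cannot give a small share to both of its endpoints. This leads to the cone $U(G)$.

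The difficulty is that a general geodesic triangulation need not respect these scales, and the paths formed by its levels may fold back on themselves. We handle this by sorting each level by slope.

\subsection{A map to $U(G)$}
Let $\tau\in X(\Omega,T)$, and write $\tau(u)=(x_u,y_u)$. An interior vertex $u$ lies in the open first quadrant, so it has a positive \textit{slope} $y_u/x_u$. In each level, list the slopes of the interior vertices in non-decreasing order. Assign them to the interior vertices of that level, taken in order of increasing second coordinate $j$. Let $\sigma_v$ be the number assigned to $v$. It depends continuously on $\tau$.

There is a unique $\theta=\Theta(\tau)\in\R^{V_I}$ for which the numbers \eqref{rec} satisfy
\begin{equation}\label{slope}
\eta_v/\xi_v=\sigma_v\qquad(v\in V_I).
\end{equation}
Indeed, this says that $\theta_v=\log(\sigma_v\,\xi_{v^\dn}/\eta_{v^\lf})$, and the right side involves $\theta$ only at lower levels. The same formula shows that $\Theta$ is continuous.

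For each cell $v$, define the linear function
$$f_v(x,y)=x/\xi_{v^\dn}+y/\eta_{v^\lf},$$
using $\theta=\Theta(\tau)$. If $v$ is interior, then $f_v(\xi_v,\eta_v)=1$.

\begin{lemma}\label{key}
For every cell $v$ and every vertex $u$ with $|u|\geq|v|-1$, we have $f_v(\tau(u))\geq1$.
\end{lemma}

\begin{proof}
If $v=(q+1,1)$, then $f_v=1$ is the line \eqref{bottom}, and $f_v\geq1$ on all of $\Omega$. For the other cells we use induction on the level. Let $v=(i,j)\neq(q+1,1)$ be a cell of level $m+1$, and assume the lemma for cells of level $m$, if there are any.

Choose $u$ minimizing $f_v(\tau(u))$ among all vertices of level at least $m$. By Lemma \ref{max}, $u$ is not a cell of level greater than $m$. Since $m\leq k$, it is either a non-reflex boundary vertex or an interior vertex of level $m$. Its coordinates are non-negative, so it suffices to prove that
\begin{equation}\label{either}
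x_u\geq\xi_{v^\dn}\qquad\text{or}\qquad y_u\geq\eta_{v^\lf}.
\end{equation}

\textbf{Case 1.} The vertex $u$ is a non-reflex boundary vertex.

If $u=(i',0)$, then $i'\geq m\geq i$, so $x_u\geq\lambda^i\geq\xi_{v^\dn}$. If $u=(0,j')$, then likewise $y_u\geq\lambda^j\geq\eta_{v^\lf}$. Otherwise $u=(i',1)$ with $1\leq i'\leq q$, and $i'\geq m-1=i+j-2$. If $j=1$, then $i\geq q+2$ by our assumption on $v$, contradicting $i'\leq q$. So $j\geq2$ and $i'\geq i$, and again $x_u\geq\lambda^i\geq\xi_{v^\dn}$.

\textbf{Case 2.} The vertex $u$ is interior and has level $m$.

The slope of $u$ equals $\sigma_w$ for some interior vertex $w=(i',j')$ of level $m$.

Suppose first that $j'\leq j-1$. Then $p=v^\dn$ is interior: either $p=w$, or $p=(i,j-1)$ has $i\geq1$ and $j-1\geq2$. By the sorting, $y_u/x_u\leq\sigma_p$. If $x_u<\xi_p$, then $y_u<\eta_p$ by \eqref{slope}, and so
$$f_p(\tau(u))<f_p(\xi_p,\eta_p)=1.$$
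This contradicts the induction hypothesis. Hence $x_u\geq\xi_p$.

Suppose next that $j'\geq j$. Then $i-1\geq i'\geq1$, and $p=v^\lf=(i-1,j)$ is interior because $v\neq(q+1,1)$. By the sorting, $y_u/x_u\geq\sigma_p$. If $y_u<\eta_p$, then $x_u<\xi_p$, and we reach the same contradiction. Hence $y_u\geq\eta_p$.

This proves \eqref{either} in all cases.
\end{proof}

\begin{proposition}\label{into}
The map $\Theta$ sends $X(\Omega,T)$ into $U(G)$.
\end{proposition}

\begin{proof}
Let $v=c_l$. By Lemma \ref{key}, $f_v\geq1$ at all neighbors of $v$, so $f_v(\tau(v))>1$ by Lemma \ref{max}. By \eqref{PQ}, this says
$$a/P_l+a/Q_l>1.$$
If $\varepsilon_{le}\theta_e\geq0$ for all $e$, then all shares of $l$ are at least $1/2$, and $P_l,Q_l\geq2^{1-k}$. Then the left side is at most $2^ka=1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $s$ be the section from Lemma \ref{graph} with $R=(k+1)\log2$, and put $\Sigma=s(S^n)$. This compact set does not depend on $\lambda$. For $\theta\in\Sigma$, every vertex $l$ of $G$ has a share at most $e^{-R}=a/2$. Therefore
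\begin{equation}\label{small}
a/P_l+a/Q_l\geq2\qquad(\theta\in\Sigma,\ 1\leq l\leq k).
\end{equation}
Fix $\rho>1$ with $\rho^k<2$. For $\theta\in\Sigma$, let $\tau_\theta$ agree with $\phi$ on $V_B$, and put
$$\tau_\theta(v)=\rho^{|v|}(\xi_v,\eta_v)\qquad(v\in V_I),$$
with $\xi_v$ and $\eta_v$ given by \eqref{rec}. This depends continuously on $\theta$.

\begin{proposition}\label{section}
If $\lambda$ is sufficiently large, then $\tau_\theta\in X(\Omega,T)$ and $\Theta(\tau_\theta)=\theta$ for all $\theta\in\Sigma$.
\end{proposition}

\begin{proof}
For every vertex $v=(i,j)$, write $\tau_\theta(v)=(\lambda^iA_v,\lambda^jB_v)$. The numbers $A_v,B_v$ are independent of $\lambda$, except that $B_{(i,1)}=1-\lambda^{i-q-1}\in[1/2,1]$ for $1\leq i\leq q$. By compactness of $\Sigma$, they are bounded above. Moreover, $A_v$ is bounded away from $0$ when $i\geq1$, and $B_v$ is bounded away from $0$ when $j\geq1$. These bounds, and the error terms below, are uniform in $\theta$ and $\lambda$. We check the condition of Lemma \ref{orient}.

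Consider a face $((i,j),(i+1,j),(i,j+1))$. Divide the two coordinates by $\lambda^{i+1}$ and $\lambda^{j+1}$. Up to errors $O(1/\lambda)$, its vertices become
$$(0,0),\qquad(A_{(i+1,j)},0),\qquad(0,B_{(i,j+1)}).$$
So it is positively oriented for large $\lambda$.

Consider a face $(v^\dn,v,v^\lf)$, where $v=(i,j)$ is a cell. Divide the two coordinates by $\lambda^i$ and $\lambda^j$. Up to errors $O(1/\lambda)$, its vertices become $(A_{v^\dn},0)$, $(A_v,B_v)$ and $(0,B_{v^\lf})$. Twice its signed area is then
$$A_{v^\dn}B_{v^\lf}\left(\frac{A_v}{A_{v^\dn}}+\frac{B_v}{B_{v^\lf}}-1\right)+O(1/\lambda).$$
At the foot of a column $A=1$, and at the foot of a row $B\leq1$. Hence, whether or not $v^\dn$ and $v^\lf$ are interior,
$$A_{v^\dn}\leq\rho^{|v|-1}\,\xi_{v^\dn}/\lambda^i,\qquad B_{v^\lf}\leq\rho^{|v|-1}\,\eta_{v^\lf}/\lambda^j.$$
If $v$ is interior, \eqref{rec} gives
$$\frac{A_v}{A_{v^\dn}}+\frac{B_v}{B_{v^\lf}}\geq\rho(1-t_v)+\rho t_v=\rho>1.$$
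If $v=c_l$, then \eqref{PQ} and \eqref{small} give
$$\frac{A_v}{A_{v^\dn}}+\frac{B_v}{B_{v^\lf}}\geq\rho^{-k}\left(\frac a{P_l}+\frac a{Q_l}\right)\geq2\rho^{-k}>1.$$
So these faces are also positively oriented for large $\lambda$, and $\tau_\theta\in X(\Omega,T)$.

The slope of an interior vertex $v=(i,j)$ in $\tau_\theta$ is $\eta_v/\xi_v=\lambda^{j-i}B_v/A_v$. For large $\lambda$, these slopes increase with $j$ in each level, so sorting does not change them. Thus $\theta$ satisfies \eqref{slope} for $\tau_\theta$, and $\Theta(\tau_\theta)=\theta$.
\end{proof}

Fix such a $\lambda$. The composition
$$S^n\xrightarrow{\ \zeta\,\mapsto\,\tau_{s(\zeta)}\ }X(\Omega,T)\xrightarrow{\ \Theta\ }U(G)\xrightarrow{\ r\ }S^n$$
is defined by Propositions \ref{into} and \ref{section}, and it equals $r\circ s$, the identity. So the first map embeds $S^n$ as a retract of $X(\Omega,T)$. This proves Theorem \ref{main}, and with it the upper bounds in Theorem \ref{sharp}. \qed

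\begin{remark}
The polygon $\Omega$ has inner angles equal to $\pi$, but these are not essential. Move each non-reflex boundary vertex from $(x,y)$ to $(x,y)+\delta(x-y)^2(1,1)$, with $\delta>0$ small. All these vertices become strictly convex corners. Their coordinates do not decrease, so the proof of Lemma \ref{key} is unaffected. Proposition \ref{section} persists by compactness of $\Sigma$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Take the polygons $(\Omega_1,T_1),\dots,(\Omega_p,T_p)$ constructed above for given dimensions $n_1,\dots,n_p$. Each $\Omega_i$ lies in the upper half-plane and has a side $e_i$ on the $x$-axis. Translate the polygons horizontally until they are disjoint. Attach a rectangle of height $1$ below each $e_i$, and join these rectangles by one long rectangle underneath. Triangulate the resulting comb without interior vertices.

We obtain a triangulated simple polygon $(\Omega,T)$ with $O(p)$ additional sides and no additional interior vertices. Every geodesic triangulation fixes the comb, so $X(\Omega,T)=\prod_iX(\Omega_i,T_i)$. This space retracts onto $S^{n_1}\times\dots\times S^{n_p}$.

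For (1), take $n_1=1$ and $n_2=2$. Since $k(1)=k(2)=4$, there are $5+6=11$ interior vertices. The group $\pi_1(S^1)$ is non-trivial, and $\pi_j(S^2)\neq0$ for all $j\geq2$ by a theorem of Ivanov, Mikhailov, and Wu \cite{imw}.

For (2), let $2^{p-1}\leq n<2^p$. Take $n_i=2^{i-1}$ for $i<p$, and $n_p=n-2^{p-1}+1$. These numbers sum to $n$, and every $j\leq n$ is the sum of some of them. So the product of spheres has homology in every degree $j\leq n$. Finally, $\sum_ik(n_i)=O(\sqrt n)$.
\end{proof}

\section{Further Work}

Theorem \ref{sharp} determines $m(n)$ up to an error $O(\sqrt n)$, but not exactly. Its lower bound on the number of sides also requires an assumption on degrees. We expect that the examples of Section 4 are optimal in both respects without any assumption.

\begin{conjecture}
For all $n\geq0$, we have $m(n)=n+k(n)$. If $\Omega$ has $k\geq1$ reflex vertices, then $\widetilde H_n(X(\Omega,T))=0$ for every triangulation $T$ of $\Omega$ and every $n\geq\binom{k-1}{2}$.
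\end{conjecture}

Theorem \ref{main} shows that the second bound could not be lowered for any $k\geq3$. We have not proved either statement. In particular, we do not know whether $m(n)-n$ is unbounded, or whether a single polygon can produce homology in arbitrarily high degrees as $T$ varies. We also do not know whether the retraction in Theorem \ref{main} is a homotopy equivalence.

\end{document}
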